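\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Higher-rate continuous-variable measurement-device-independent quantum key distribution by crossed reconciliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the standard key rate of coherent-state continuous-variable measurement-device-independent quantum key distribution can be exceeded on every link with a central relay. The raw key takes one quadrature from each user, and the relay's beam splitter is unbalanced. With ideal devices, the asymptotic rate at 7.6 km rises from 0.006 to 0.23 bit per relay use and the range grows to 9.4 km. We also prove that Gaussian protocols with a central relay yield key exactly when each arm has transmissivity above $4\sqrt6-9$, which corresponds to 9.8 km.
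\end{abstract}

\section{Introduction}
Measurement-device-independent quantum key distribution (MDI-QKD) hands all detection to an untrusted relay, so detector flaws cannot compromise the key~\cite{BP,LCQ}. Its continuous-variable (CV) form needs only coherent states and two homodyne detectors~\cite{Pir,Li}. After the first demonstrations~\cite{Pir,Tian}, Hajomer, Nguyen and Gehring built a polarization-based relay that works without phase locking and obtained 0.12 bit per relay use at 2 dB loss~\cite{HNG}. A later system reached 2.6 Mbit/s over 10 km with finite-size security~\cite{HAG}.

Both systems place the relay at Alice's station and evaluate the protocol of Ref.~\cite{Pir}. That protocol performs poorly with a central relay, as in a star network: even with ideal devices its rate vanishes at 3.8 km per arm~\cite{Pir,Ott}. It remains the benchmark for high rates with this hardware~\cite{Rev}. Proposed improvements either add resources, such as squeezed light~\cite{Zhang}, grid states~\cite{Zuo} or photon counting~\cite{TF}, or discard data by non-Gaussian post-selection~\cite{Zhao,Wil}. Post-selection extends the total range to 14 km, but keeps only a sign bit from each selected use~\cite{Wil}.

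Here, we raise the rate without new optical resources and without discarding any use of the relay. We make two changes. First, the raw key consists of Alice's $x$ quadrature and Bob's $p$ quadrature, which we call crossed reconciliation. Second, the relay is unbalanced. We derive the rate in closed form and prove that each change gives a strict gain on every symmetric link. We then find the exact loss limit of all Gaussian protocols on such links.

The results are theoretical. Like the rate in Ref.~\cite{HNG}, they are asymptotic, and they hold against collective attacks. The gain requires arms of comparable loss, so it does not apply at the strongly asymmetric operating point of that experiment.

\section{Basic concept and system}
We use shot-noise units (SNU). User $j\in\{A,B\}$ sends a coherent state whose quadrature means $x_j,p_j$ are independent centered Gaussian variables of variance $V_j$. The arm has transmissivity $\tau_j\in(0,1)$. Put
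\[
X_j=\sqrt{\tau_j}\,x_j,\qquad P_j=\sqrt{\tau_j}\,p_j,\qquad v_j=\tau_jV_j,\qquad n_j=\frac{1-\tau_j}{\tau_j}.
\]
The relay mixes the signals on a beam splitter of transmissivity $t\in(0,1)$. It measures $x$ at one output and $p$ at the other, and announces $\gamma=(\gamma_x,\gamma_p)$:
\begin{equation}\label{model}
\gamma_x=\sqrt t\,X_A-\sqrt{1-t}\,X_B+w_x,\qquad
\gamma_p=\sqrt{1-t}\,P_A+\sqrt t\,P_B+w_p .
\end{equation}
Here $w_x,w_p$ are independent standard Gaussian variables. The usual Bell measurement has $t=1/2$. The model includes an untrusted relay efficiency $\eta$ and an excess noise $\xi$ on both outputs: for fibers of transmissivity $T_j$, dividing $\gamma$ by $\sqrt{1+\xi}$ gives Eq.~\eqref{model} with $\tau_j=\eta T_j/(1+\xi)$.

In the relay of Ref.~\cite{HNG} the two signals enter the hybrid in orthogonal polarizations. A half-wave plate at angle $\vartheta$ in their common path therefore sets $t=\cos^22\vartheta$, and turning it from $22.5^\circ$ to $17.6^\circ$ gives $t=2/3$. The modulation stays phase symmetric, so slow phase offsets can still be removed by rotating the stored symbols~\cite{Tian,HNG}.

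After transmission, the users estimate the first and second moments of their symbols and $\gamma$. Alice sends a syndrome from which Bob recovers her quantized $X_A$. Bob sends a syndrome from which Alice recovers his quantized $P_B$. They verify agreement and apply privacy amplification to the pair
\[
Z=(X_A,P_B).
\]
The standard protocol uses $(X_A,P_A)$ instead.

The reason for crossing can be seen in the \emph{beam-splitter attack}, where Eve runs the relay honestly and keeps the lost light. She then holds two coherent states with means $\sqrt{n_j}(X_j,P_j)$. Her information is the entropy of these modes minus their entropy given the raw key. Given the standard key, one mode is pure and the other is noisy in both quadratures. Given the crossed key, each mode is noisy in one quadrature. For equal arms the second state has more entropy, so Eve learns less. Taking $t>1/2$ increases the remaining noise in both modes at once.

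\section{Results}
A Gaussian mode with symplectic eigenvalue $\nu$ has entropy
\[
h(\nu)=\tfrac{\nu+1}{2}\log\tfrac{\nu+1}{2}-\tfrac{\nu-1}{2}\log\tfrac{\nu-1}{2}.
\]
Rates are in bits. We write $S$ for von Neumann entropy, $H$ for the Shannon or differential entropy of a classical variable, $\chi$ for Holevo information and $D$ for relative entropy. In a collective attack, Eve controls both links and the relay. She applies the same arbitrary operation in each use and stores its quantum output $E$.

\subsection*{Secret key rate}
Let $f_x=(\sqrt t,-\sqrt{1-t})^T$, $f_p=(\sqrt{1-t},\sqrt t)^T$ and $\Lambda=\diag(\sqrt{n_A},\sqrt{n_B})$. For $q\in\{x,p\}$ define
\[
\Gamma_q=\mathbf 1+\Lambda\big[\diag(v_A,v_B)^{-1}+f_qf_q^T\big]^{-1}\Lambda,
\]
and let $\nu_\pm^2$ be the eigenvalues of $\Gamma_x\Gamma_p$. Define also
\[
s_j=\frac{n_jv_j}{1+(1-t)v_j},\qquad
I=i(t)+i(1-t),\qquad
i(t)=\frac12\log\frac{(1+tv_A)(1+(1-t)v_B)}{1+tv_A+(1-t)v_B}.
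\]

\noindent\textbf{Theorem 1.} \emph{Suppose that the observed first and second moments are those of Eq.~\eqref{model}. With reconciliation efficiency $\beta$, the crossed protocol achieves the rate}
\begin{equation}\label{rate}
R(t)=\beta I-h(\nu_+)-h(\nu_-)+h\big(\sqrt{1+s_A}\big)+h\big(\sqrt{1+s_B}\big)
\end{equation}
\emph{against every collective attack.}

\medskip
\noindent\emph{Proof.} \emph{Step 1: the beam-splitter attack.} This attack reproduces Eq.~\eqref{model}. Given $\gamma$, the pairs $(X_A,X_B)$ and $(P_A,P_B)$ are independent and Gaussian, with inverse covariance matrices $\diag(v_A,v_B)^{-1}+f_qf_q^T$. Hence
\[
I(X_A;X_B|\gamma)=i(t),\qquad I(P_A;P_B|\gamma)=i(1-t).
\]
Eve's two modes have covariance $\Gamma_x\oplus\Gamma_p$ given $\gamma$, so $S(E|\gamma)=h(\nu_+)+h(\nu_-)$.

Given $\gamma$ and $Z$, the remaining variables $P_A$ and $X_B$ are independent, with variances $v_j/[1+(1-t)v_j]$ for $j=A,B$. Eve's state is then a product of modes with covariances $\diag(1,1+s_A)$ and $\diag(1+s_B,1)$. Thus the right side of Eq.~\eqref{rate} equals $\beta I-\chi_0(Z;E|\gamma)$, where the subscript 0 refers to this attack.

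\emph{Step 2: other attacks.} We show that $H(Z|E\gamma)\ge H_0(Z|E\gamma)$. This is Gaussian extremality~\cite{GC06,NGA}. We give a proof because our key involves both users.

Replace each source by a two-mode squeezed vacuum whose retained mode, $a$ or $b$, is heterodyned. Fix $\gamma$. Let $\rho$ be the state of $ab$ under the actual attack, and give Eve its purification. Let $\sigma$ be the state of $ab$ under the beam-splitter attack. It is Gaussian, with a fixed covariance and a mean linear in $\gamma$.

Each heterodyne measurement mixes a mode with vacuum and homodynes the two outputs. Up to scaling, $Z$ comes from two of the four outputs. Leave the other two unmeasured and call them $r$. Let $p(z)$ and $\rho_r^z$ be the outcome density and conditional state for $\rho$, and let $p_0(z)$ and $\sigma_r^z$ be those for $\sigma$. The state of $rE$ is pure for each $z$, so
\[
H(Z|E)_\rho=H(Z)+\int p(z)S(\rho_r^z)\,dz-S(\rho).
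\]
Data processing gives
\[
D(\rho\|\sigma)\ge\int p(z)\Big[\log\frac{p(z)}{p_0(z)}+D(\rho_r^z\|\sigma_r^z)\Big]dz,
\]
which rearranges to
\begin{equation}\label{tangent}
H(Z|E)_\rho\ge\Tr(\rho\log\sigma)-\int p(z)\Tr\big[\rho_r^z\log\big(p_0(z)\sigma_r^z\big)\big]dz .
\end{equation}
Equality holds for $\rho=\sigma$.

The two-mode states $\sigma$ and $\sigma_r^z$ have the symplectic spectra found for Eve in Step 1. All of these eigenvalues exceed 1, so both states have full rank. Their logarithms are therefore quadratic polynomials in the quadratures, $z$ and $\gamma$, and all terms are finite at finite energy. After averaging over $\gamma$, the right side of Eq.~\eqref{tangent} depends only on the first and second moments of $\gamma$ and the quadratures of $ab$. The observed moments fix these, because heterodyning only adds known vacuum noise. The average is thus the same as for the beam-splitter attack, where it equals $H_0(Z|E\gamma)$.

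\emph{Step 3: key length.} Quantize $X_A$ and $P_B$ in bins of width $\Delta$. The raw key has entropy at least $H(Z|E\gamma)-2\log\Delta$ given $E\gamma$. Gaussian distributions maximize conditional entropy at fixed moments. As $\Delta\to0$, ideal reconciliation therefore discloses at most
\[
H_0(X_A|X_B\gamma)+H_0(P_B|P_A\gamma)-2\log\Delta+o(1)=H_0(Z|\gamma)-I-2\log\Delta+o(1)
\]
bits per use. Efficiency $\beta$ adds $(1-\beta)I$. Asymptotically, privacy amplification extracts the conditional entropy of the raw key minus the number of disclosed bits~\cite{DW,FAR}, whichever user sent them. By Step 2 the difference is at least $\beta I-\chi_0(Z;E|\gamma)-o(1)$. \hfill$\square$

\subsection*{Gain over the standard protocol}
Take $t=1/2$ and the key $(X_A,P_A)$. In Step 1, one of Eve's modes is now pure and the other has covariance $(1+s_B)\mathbf 1$. The standard rate $R_{\rm std}$ therefore satisfies
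\begin{equation}\label{gain}
R(\tfrac12)-R_{\rm std}=h\big(\sqrt{1+s_A}\big)+h\big(\sqrt{1+s_B}\big)-h(1+s_B).
\end{equation}

\noindent\textbf{Corollary.} \emph{For equal arms and equal modulation variances, at every loss, excess noise, variance and $\beta$, we have $R_{\rm std}<R(1/2)<R(t)$ for all $t>1/2$ close enough to $1/2$.}

\medskip
\noindent\emph{Proof.} We drop the subscript $j$. The function $\phi(y)=h(e^y)$ has $\phi(0)=0$. Its derivative is proportional to $e^y\operatorname{artanh}(e^{-y})=\sum_{k\ge0}e^{-2ky}/(2k+1)$, which strictly decreases. Hence $2\phi(y/2)>\phi(y)$ for $y>0$, and Eq.~\eqref{gain} is positive.

Both $\Gamma_x$ and $\Gamma_p$ are diagonal in the orthonormal basis $f_x,f_p$. This gives
\begin{equation}\label{sym}
R(t)=\beta\log\frac{(1+tv)(1+(1-t)v)}{1+v}
-2h\Big(\sqrt{(1+nv)\big(1+\tfrac{nv}{1+v}\big)}\Big)
+2h\Big(\sqrt{1+\tfrac{nv}{1+(1-t)v}}\Big).
\end{equation}
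At $t=1/2$ the first term is stationary, the second is constant in $t$, and the third has positive derivative. \hfill$\square$

\medskip
For $\beta=1$ and $V\to\infty$, the expansion $h(\nu)=\log(e\nu/2)+o(1)$ yields
\begin{equation}\label{flat}
R(t)=\log\frac{4t(1-t)}{e^2n(1+n)}+2h\Big(\sqrt{1+\tfrac{n}{1-t}}\Big),\qquad
R_{\rm std}=\log\frac{1}{e^2n(1+n)}+h(1+2n).
\end{equation}
The second expression is the symmetric rate of Ref.~\cite{Pir}, whose equivalent noise is $4(1+n)$ in our notation.

Table~\ref{tab} evaluates these formulas. With ideal devices, $R(2/3)$ is still positive at a total length of 9.4 km. The lower rows use the relay efficiency, modulation variance and reconciliation efficiency of Ref.~\cite{HNG}.

\begin{table}[h]
\centering
\caption{Secret bits per relay use with a central relay, 0.2 dB/km fiber and $\xi=0$. A dash means no key.}\label{tab}
\begin{tabular}{lcccc}
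\hline
Setting & Total length & $R_{\rm std}$ & $R(1/2)$ & $R(2/3)$\\
\hline
Ideal devices, Eq.~\eqref{flat} & 4 km & 0.83 & 0.90 & 0.91\\
 & 6 km & 0.31 & 0.41 & 0.47\\
 & 7.6 km & 0.006 & 0.13 & 0.23\\
 & 9 km & -- & -- & 0.05\\
\hline
$\eta=0.94$, $V=36$ SNU, & 2 km & 0.39 & 0.47 & 0.51\\
$\beta=0.97$, Eq.~\eqref{sym} & 4 km & 0.003 & 0.11 & 0.19\\
 & 5 km & -- & -- & 0.06\\
\hline
\end{tabular}
\end{table}

\subsection*{Loss limit of Gaussian protocols}
We next ask how much range any further change of this kind could add. By a \emph{Gaussian protocol} we mean the following.
\begin{itemize}
\item The users independently send coherent states in finitely many modes, with Gaussian modulation of any covariance.
\item The relay homodynes all outputs of a passive interferometer, which may have vacuum ancillas.
\item The users form variables $U_1,\dots,U_k$, each a linear function of one user's symbols and private Gaussian randomness. Each $U_i$ is either published, or reconciled given the earlier variables and added to the raw key.
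\end{itemize}
The rate is the entropy of the raw key given $E$, $\gamma$ and the published variables, minus the syndrome lengths, under the worst collective attack. This is the Gaussian version of the interactive scheme of Ref.~\cite{GA}. It includes direct, reverse and crossed reconciliation, and the addition of trusted noise~\cite{RGK,GC09}.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let both arms have transmissivity $\tau$. A Gaussian protocol with positive rate exists if and only if}
\[
\tau>4\sqrt6-9\approx0.798 .
\]
\emph{If the relay performs only balanced Bell measurements, the condition becomes $\tau>(9-\sqrt{33})/4\approx0.814$.}

\medskip
These limits correspond to total lengths of 9.80 km and 8.95 km. Thus no Gaussian processing with the conventional relay gives key at 9 km, where the crossed protocol gives 0.05 bit per use.

\medskip
\noindent\emph{Proof.} We use natural logarithms and put $n=(1-\tau)/\tau$. For necessity, let Eve use the beam-splitter attack. By the chain rule, and because conditioning reduces entropy, the rate is at most the sum over the raw-key variables of
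\[
\delta_i=I(U_i;Y|\gamma U_{<i})-\chi(U_i;E|\gamma U_{<i}),
\]
where $Y$ denotes all data of the user who did not form $U_i$. We show that every $\delta_i\le0$ at or below the threshold. By symmetry we may assume that Alice formed $U=U_i$.

\emph{Step 1: normal form of the relay.} Count the ancillas as unmodulated modes of Alice. The outcomes are $\operatorname{Re}(K\zeta)$ plus unit white noise, where $K$ is unitary and $\zeta$ lists the values $X+iP$ of all modes. The symmetric unitary matrix $Q=K^TK$ determines $K$ up to a real rotation of the outcomes. A passive change of mode basis by one user commutes with the loss and acts on $Q$ by unitary congruence.

By Takagi factorization, Alice's block of $Q$ can be made $\diag(c_l)$ with $0\le c_l\le1$. Unitarity makes the rows of the off-diagonal block orthogonal, with norms $\sqrt{1-c_l^2}$. Choose Bob's basis along the nonzero rows. Unitarity then forces the corresponding rows of Bob's block to have the single diagonal entry $-c_l$. So $Q$ is a direct sum of blocks involving only one user and of blocks
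\[
\begin{pmatrix}c_l&-\sqrt{1-c_l^2}\\-\sqrt{1-c_l^2}&-c_l\end{pmatrix}
=f_xf_x^T-f_pf_p^T\qquad\text{with } t=t_l=\frac{1+c_l}{2}<1 .
\]
The relay therefore consists of pairs obeying Eq.~\eqref{model}, together with homodyne measurements of unpaired modes.

\emph{Step 2: reduction to one function.} Let $O_A$ collect Alice's earlier variables and the outcomes of her unpaired modes. Let $O_B$ collect Bob's earlier variables, which are functions of $Y$. Adding $I(U;\gamma O_B|O_A)$ to both terms of $\delta_i$ gives
\[
\delta_i=I(U;Y\gamma|O_A)-\chi(U;E\gamma O_B|O_A).
\]
Let $\mathbf A$ list the values $X_A,P_A$ of the paired modes. Bob can subtract his own symbols from $\gamma$. His information is then $\mathbf A$ plus independent Gaussian noise of covariance
\[
N_B=\bigoplus_l\diag\Big(\frac1{t_l},\frac1{1-t_l}\Big).
\]

For each pair, let Eve mix her two modes into the combinations $f_p$ and $f_x$. Eq.~\eqref{model} expresses Bob's symbols through $\mathbf A$, $w$ and $\gamma$, and she can remove the terms in $\gamma$ by a displacement. She is left with two coherent states whose $(x,p)$ means are
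\begin{equation}\label{F}
\sqrt n\Big(\frac{X_A+\sqrt t\,w_x}{\sqrt{1-t}},\,-w_p\Big),\qquad
\sqrt n\Big(-w_x,\,\frac{P_A+\sqrt{1-t}\,w_p}{\sqrt t}\Big).
\end{equation}
Call all these modes $F$, and let her discard everything else. Write $S_F(\Sigma)$ for their entropy when $\mathbf A$ is Gaussian with covariance $\Sigma$. Then
\begin{equation}\label{G}
\delta_i\le G(\Sigma_1)-G(\Sigma_2),\qquad G(\Sigma)=\tfrac12\ln\det(\Sigma+N_B)-S_F(\Sigma),
\end{equation}
where $\Sigma_1\ge\Sigma_2$ are the covariances of $\mathbf A$ given $O_A$ and given $(O_A,U)$. It suffices to show that $G$ is non-increasing. By continuity we may take $\Sigma>0$.

\emph{Step 3: reduction to large modulation.} This step is a Gaussian matrix form of the quantum de Bruijn identity and Stam inequality~\cite{KS}. Let $\omega_\theta^\Sigma$ be the state of $F$ when $\mathbf A$ has mean $\theta$ and covariance $\Sigma$. It has full rank, and its mean is $C\theta$ for an injective matrix $C$. Write $-\ln\omega_0^\Sigma=\frac12\hat r^T\Theta\hat r+\text{const}$, where $\hat r$ lists the quadratures, and put $J(\Sigma)=C^T\Theta C>0$. Then
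\[
D(\omega_\theta^\Sigma\|\omega_0^\Sigma)=\tfrac12\theta^TJ(\Sigma)\theta,\qquad
dS_F=-\Tr(d\omega\,\ln\omega)=\tfrac12\Tr[J(\Sigma)\,d\Sigma].
\]
Choose $L$ with $L\mathbf 1>\Sigma$. The state $\omega_\theta^{L\mathbf 1}$ is obtained by displacing $\omega_{\theta'}^\Sigma$ according to an independent classical Gaussian vector with mean $\theta-\theta'$ and covariance $L\mathbf 1-\Sigma$. Data processing gives
\[
\theta^TJ(L\mathbf 1)\theta\le\theta'^TJ(\Sigma)\theta'+(\theta-\theta')^T(L\mathbf 1-\Sigma)^{-1}(\theta-\theta').
\]
Minimizing over $\theta'$ and inverting, we obtain
\begin{equation}\label{stam}
J(\Sigma)^{-1}-\Sigma\le J(L\mathbf 1)^{-1}-L\mathbf 1 .
\end{equation}

\emph{Step 4: the limit $L\to\infty$.} At $\Sigma=L\mathbf 1$ the pairs are independent and there are no $x$--$p$ correlations, so $J$ is diagonal. By Eq.~\eqref{F}, the $x$ covariance of one pair is
\[
W_x=\begin{pmatrix}1+\frac{n(L+t)}{1-t}&-n\sqrt{\frac t{1-t}}\\[3pt]-n\sqrt{\frac t{1-t}}&1+n\end{pmatrix}.
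\]
The $p$ covariance $W_p$ follows by replacing $t$ with $1-t$ and exchanging the modes. Put $M=W_x^{-1}W_p^{-1}$. The series $h(\nu)=\ln(e\nu/2)-\sum_{k\ge1}\nu^{-2k}/[2k(2k+1)]$ gives the entropy of the pair as
\[
\tfrac12\ln\det(W_xW_p)+2\ln\frac e2-\sum_{k\ge1}\frac{\Tr M^k}{2k(2k+1)}.
\]
The derivative of $W_x$ with respect to the variance of $X_A$ is $\epsilon\epsilon^T$, where $\epsilon=(\sqrt{n/(1-t)},0)^T$. With $y=W_x^{-1}\epsilon$, twice the derivative of the entropy is
\[
J_{xx}=\epsilon^Ty+\sum_{k\ge1}\frac{y^TW_p^{-1}M^{k-1}y}{2k+1}.
\]
Inverting the $2\times2$ matrices gives
\[
\epsilon^Ty=\frac1{L+N_0},\qquad N_0=\frac{1-t}n+\frac t{1+n},\qquad y_1=\frac{\sqrt{(1-t)/n}}{L+N_0},\qquad y_2=O(L^{-1}),
\]
\[
W_x^{-1}=\diag\big(0,\tfrac1{1+n}\big)+O(L^{-1}),\qquad W_p^{-1}=\diag\big(\tfrac1{1+n},0\big)+O(L^{-1}).
\]
Hence $M=O(L^{-1})$, and
\[
J_{xx}=\frac1{L+N_0}+\frac{1-t}{3n(1+n)L^2}+O(L^{-3}).
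\]
It follows that
\begin{equation}\label{N}
J_{xx}^{-1}-L\ \longrightarrow\ N(t):=N_0-\frac{1-t}{3n(1+n)}=\frac{2+3n-2t}{3n(1+n)}.
\end{equation}
In the same way, $J_{pp}^{-1}-L\to N(1-t)$.

\emph{Step 5: the threshold.} Suppose that $N(t)\le1/t$ for $t=t_l$ and $t=1-t_l$, for every $l$. Eqs.~\eqref{stam} and \eqref{N} then give $J(\Sigma)\ge(\Sigma+N_B)^{-1}$. So $G$ is non-increasing, and $\delta_i\le0$ by Eq.~\eqref{G}. A positive rate therefore requires some $t\in(0,1)$ with
\begin{equation}\label{cond}
t(2+3n-2t)>3n(1+n).
\end{equation}
The left side has its maximum $(2+3n)^2/8$ at $t=(2+3n)/4$. This maximum exceeds the right side exactly when $15n^2+12n<4$, and the maximizer then lies in $(0,1)$. Equivalently $n<(4\sqrt6-6)/15$, or $\tau>4\sqrt6-9$. For $t=1/2$, Eq.~\eqref{cond} reads $6n^2+3n<1$, or $\tau>(9-\sqrt{33})/4$.

\emph{Step 6: sufficiency.} Take a single pair with $t$ satisfying Eq.~\eqref{cond}. By Eq.~\eqref{N}, $J_{xx}<1/(L+1/t)$ for large $v_A=L$. Let the raw key be $U=X_A+\text{noise}$, so that $\Sigma_1=L\mathbf 1$ and $\Sigma_2=\diag(L-\varepsilon,L)$. Large noise makes $\varepsilon>0$ small, and then $G(\Sigma_1)>G(\Sigma_2)$.

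As $v_B\to\infty$, the covariance of $(\mathbf A,U,w)$ given $\gamma$ tends to its unconditional value. For fixed $\gamma$, the systems $E$ and $F$ differ by a unitary. Hence the rate under the beam-splitter attack tends to $G(\Sigma_1)-G(\Sigma_2)>0$.

The proof of Theorem 1 extends this rate to every collective attack. One more pure Gaussian ancilla supplies the noise in $U$, and $r$ contains all unmeasured modes. If $\sigma_r^z$ is singular, its logarithm is taken on its support. That support contains the support of $\rho_r^z$ for almost every $z$, because $D(\rho\|\sigma)<\infty$. \hfill$\square$

\section{Discussion}
For a central relay, neither a single reconciliation direction nor a balanced Bell measurement is the best choice in the standard protocol. Changing both raises the rate of Ref.~\cite{Pir} at every loss, and the change needs only a wave-plate rotation and a reversed syndrome. With the efficiencies and modulation of Ref.~\cite{HNG} and no excess noise, a 4 km symmetric link gives 0.19 bit per use instead of 0.003. With ideal devices the range grows from 7.6 to 9.4 km, and no Gaussian protocol exceeds 9.80 km.

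Post-selection lies outside Theorem 2 and has the longer range, but its rate is lower on short links. In the protocol of Ref.~\cite{Wil}, the users announce everything except the signs of $X_A$ and $X_B$. In the beam-splitter attack, Eve can try to identify each sign unambiguously. Both attempts fail with probability $e^{-n(X_A^2+X_B^2)/2}$, and otherwise she knows a sign. Put $u=\min(X_A^2,X_B^2)$. The mutual information of the signs given $\gamma$ is at most the Gaussian capacity $\frac12\log(1+u/2)$. The intrinsic-information bound~\cite{MW} thus limits that protocol to
\[
\max_{u\ge0}\ \tfrac12e^{-nu}\log(1+u/2).
\]
With ideal devices this is 0.56 at 4 km and 0.44 at 6 km, below our 0.91 and 0.47. The bound is too crude to settle the comparison at the longer distances in Table~\ref{tab}.

By continuity the gain persists for moderately unequal arms, and Eq.~\eqref{gain} shows where it does so for a balanced relay. For the losses and modulation of Ref.~\cite{HNG} ($\tau_A=0.94$, $\tau_B\approx0.59$, $V=36$ SNU) that difference is negative, and we claim no improvement there. A composable finite-size analysis against coherent attacks, which exists for the standard protocol~\cite{Lupo}, remains to be done for the crossed one, as does an experimental test.

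\begin{thebibliography}{99}
\bibitem{BP} S. L. Braunstein and S. Pirandola, Phys. Rev. Lett. \textbf{108}, 130502 (2012).
\bibitem{LCQ} H.-K. Lo, M. Curty, and B. Qi, Phys. Rev. Lett. \textbf{108}, 130503 (2012).
\bibitem{Pir} S. Pirandola \emph{et al.}, Nat. Photonics \textbf{9}, 397 (2015); arXiv:1312.4104.
\bibitem{Li} Z. Li, Y.-C. Zhang, F. Xu, X. Peng, and H. Guo, Phys. Rev. A \textbf{89}, 052301 (2014).
\bibitem{Tian} Y. Tian \emph{et al.}, Optica \textbf{9}, 492 (2022).
\bibitem{HNG} A. A. E. Hajomer, H. Q. Nguyen, and T. Gehring, arXiv:2210.07576.
\bibitem{HAG} A. A. E. Hajomer, U. L. Andersen, and T. Gehring, arXiv:2303.01611.
\bibitem{Ott} C. Ottaviani, G. Spedalieri, S. L. Braunstein, and S. Pirandola, arXiv:1506.05430.
\bibitem{Rev} A. I. Fletcher \emph{et al.}, ``An overview of CV-MDI-QKD,'' arXiv:2501.09818.
\bibitem{Zhang} Y.-C. Zhang \emph{et al.}, Phys. Rev. A \textbf{90}, 052325 (2014).
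\bibitem{Zuo} Z. Zuo and S. Pirandola, arXiv:2605.03292.
\bibitem{TF} S. Pirandola, ``CV-TF-QKD,'' arXiv:2611.14044.
\bibitem{Zhao} Y. Zhao, Y.-C. Zhang, B. Xu, S. Yu, and H. Guo, arXiv:1711.04225.
\bibitem{Wil} K. N. Wilkinson, P. Papanastasiou, C. Ottaviani, T. Gehring, and S. Pirandola, arXiv:2004.11344.
\bibitem{GC06} R. Garc\'ia-Patr\'on and N. J. Cerf, Phys. Rev. Lett. \textbf{97}, 190503 (2006).
\bibitem{NGA} M. Navascu\'es, F. Grosshans, and A. Ac\'in, Phys. Rev. Lett. \textbf{97}, 190502 (2006).
\bibitem{DW} I. Devetak and A. Winter, Proc. R. Soc. A \textbf{461}, 207 (2005).
\bibitem{FAR} F. Furrer, J. \AA berg, and R. Renner, Commun. Math. Phys. \textbf{306}, 165 (2011).
\bibitem{GA} A. A. Gohari and V. Anantharam, IEEE Trans. Inf. Theory \textbf{56}, 3973 (2010).
\bibitem{RGK} R. Renner, N. Gisin, and B. Kraus, Phys. Rev. A \textbf{72}, 012332 (2005).
\bibitem{GC09} R. Garc\'ia-Patr\'on and N. J. Cerf, Phys. Rev. Lett. \textbf{102}, 130501 (2009).
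\bibitem{KS} R. K\"onig and G. Smith, IEEE Trans. Inf. Theory \textbf{60}, 1536 (2014).
\bibitem{MW} U. M. Maurer and S. Wolf, IEEE Trans. Inf. Theory \textbf{45}, 499 (1999).
\bibitem{Lupo} C. Lupo, C. Ottaviani, P. Papanastasiou, and S. Pirandola, arXiv:1704.07924.
\end{thebibliography}

\end{document}
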